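\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Gaussian limit for homogenization with random potential]{A short proof of the Gaussian limit in elliptic homogenization with periodic diffusion and random potential}
\author{Claude}
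\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jing's theorem on the Gaussian fluctuations of solutions to elliptic equations with rapidly oscillating periodic diffusion and random potential. We expand the solution around the upper bound of the potential instead of its mean. The resulting series has nonnegative kernels and can be summed in full. This yields one variance inequality, from which both tightness and the identification of the limit follow. No fourth order moment estimate and no pointwise gradient bound on the Green's function is needed. The argument is the same in every dimension, so it also removes the restriction $d\le5$. It allows measurable diffusion coefficients and slower mixing, and it applies to long range correlated potentials built from Gaussian fields.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the random fluctuations of the solution to the Dirichlet problem
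\begin{equation}\label{e.rpde}
-\nabla\cdot\Big(A\Big(\frac x\eps\Big)\nabla u^\eps\Big)+q\Big(\frac x\eps,\omega\Big)u^\eps=f\quad\text{in }D,\qquad u^\eps=0\quad\text{on }\partial D.
\end{equation}
Here $D\subset\R^d$ is bounded, $f\in L^2(D)$, the matrix $A$ is periodic and elliptic, and $q$ is a stationary random field with values in $[0,M]$. As $\eps\to0$, $u^\eps$ tends to the solution of
\begin{equation}\label{e.hpde}
-\nabla\cdot(\ol A\nabla u)+\ol q\,u=f\quad\text{in }D,\qquad u=0\quad\text{on }\partial D,
\end{equation}
where $\ol A$ is the usual homogenized matrix and $\ol q=\E q(0)$. Jing \cite[Theorem 2.4]{Jing} proved that, for sufficiently mixing $q$,
\begin{equation}\label{e.limit}
\frac{u^\eps-\E u^\eps}{\eps^{d/2}}\xrightarrow{\ \rm distribution\ }\sigma\int_D G(x,y)u(y)\,dW(y),
\end{equation}
in $L^2(D)$ if $d=2,3$ and in $H^{-1}(D)$ if $d=4,5$. In this formula $G$ is the Green's function of \eqref{e.hpde}, $dW$ is white noise, and $\sigma^2$ is the integral of the covariance function of $q$. Our purpose is to give a simpler proof. It turns out to establish \eqref{e.limit} for every $d\ge2$, in $H^{-s}(D)$ for all $s\ge0$ with $s>\frac d2-2$. An extension of this kind was anticipated in \cite[Section 7]{Jing}.

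Limit theorems of this type originate with Figari, Orlandi and Papanicolaou \cite{FOP}. Bal \cite{Bal} treated mixing potentials for $d\le3$, and his method was extended to more singular Green's functions in \cite{BJ11}, to long range correlations in \cite{BGGJ}, to oscillating diffusion in \cite{Jing}, and to semilinear equations in \cite{BJ16}. These works expand $u^\eps$ in powers of $q-\ol q$, stop at the second order, and use fourth order moments of $q$ to estimate the quadratic term. In \cite{Jing}, tightness is a further difficulty. It is settled by two separate fractional Sobolev estimates, one of which relies on the Avellaneda--Lin bound for the gradient of the Green's function. For related problems, central limit theorems without an upper bound on $d$ were obtained by martingale methods in \cite{GB}, for parabolic equations with large potentials, and in \cite{BFK}, for eigenvalues of lattice operators with independent potentials.

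Our approach is to expand in powers of $\beta=1-q(\cdot/\eps)/M$, which takes values in $[0,1]$. The expansion converges for every $\omega$ and writes $u^\eps$ as an integral, against deterministic weights, of products $\beta(x_1)\cdots\beta(x_n)$. Such a product is bounded by one, whatever its length. By the definition of mixing, two products are therefore nearly uncorrelated unless a point of one is close to a point of the other. Summing over this pair of points gives a variance inequality, Proposition \ref{p.var}, which we apply twice. The first application gives tightness. The second allows us to replace $u^\eps$, inside an oscillatory integral, by its averages over small fixed cubes, and these averages converge by qualitative homogenization. What remains is the classical central limit theorem for a linear functional of $q$.

The expansion itself is not new. Shifting a variable absorption rate by a constant majorant is known in Monte Carlo simulation as delta tracking; see \cite{SSJC} for elliptic equations. It is a discrete form of the Feynman--Kac formula, which has been used to estimate fluctuations in, for instance, \cite{GB,GGL}. The comparison with the problem in which only the potential is averaged is taken from \cite{Jing}, and the use of projections to prove tightness goes back, in this subject, to \cite{BGGJ}. The contribution of this paper is the variance inequality and the two ways in which it is used. From elliptic theory, the proof of \eqref{e.limit} needs only the maximum principle, Stampacchia's $L^\infty$ estimate and qualitative periodic homogenization.

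The paper is arranged as follows. Section \ref{s.results} contains the assumptions and the main results, and section \ref{s.homog} collects the classical facts that we need. Section \ref{s.error} proves the variance inequality and recovers the error estimates of \cite{Jing}. The limit theorem is proved in section \ref{s.dist} and extended to long range correlations in section \ref{s.long}. Section \ref{s.disc} has some comments, and the appendix gives proofs of two standard probabilistic lemmas.

\section{Assumptions, Preliminaries and Main Results}\label{s.results}

\subsection{Assumptions on the coefficients}
Throughout, $d\ge2$, $D\subset\R^d$ is a bounded Lipschitz domain, $f\in L^2(D)$ and $0<\eps<\frac12$. We assume the following.
\begin{itemize}
\item[(A)] The matrix field $A$ is measurable and $\Z^d$-periodic. For some $\lambda,\Lambda>0$, it satisfies $|A|\le\Lambda$ and $\zeta\cdot A\zeta\ge\lambda|\zeta|^2$ for all $\zeta\in\R^d$.
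\item[(P)] The field $q$ is jointly measurable, stationary and ergodic, and $0\le q\le M$ for some $M>0$.
\end{itemize}
Set $\nu=q-\ol q$ and $R(x)=\E\,\nu(x)\nu(0)$. For a compact set $E\subset\R^d$, let $\cF_E$ be the $\sigma$-algebra generated by $\{q(x):x\in E\}$. The maximal correlation coefficient $\varrho(r)$, $r\ge0$, is the least number such that
\begin{equation}\label{e.rho}
|\Cov(U_1,U_2)|\le\varrho(r)\sqrt{\Var U_1\,\Var U_2}
\end{equation}
whenever $U_i\in L^2(\cF_{E_i})$ and $\operatorname{dist}(E_1,E_2)\ge r$. It is nonincreasing and at most one. Our short range assumption is
\begin{itemize}
\item[(S)] $\displaystyle\int_0^\infty\varrho(r)\,r^{d-1}dr<\infty$.
\end{itemize}
These hypotheses are implied by those of \cite{Jing}, where $\partial D$ is $C^{1,1}$, $A$ is H\"older continuous, and (S) is required of $\varrho^{1/2}$. Since $|R(x)|\le M^2\varrho(|x|)$, the number $\sigma^2=\int_{\R^d}R$ is finite.

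\medskip
\noindent{\bf Notations.} We write $A^\eps=A(\cdot/\eps)$, and likewise $q^\eps$ and $\nu^\eps$. The norm of $L^p(D)$ is $\|\cdot\|_p$ and the inner product of $L^2(D)$ is $(\cdot,\cdot)$. An integral operator $N$ is identified with its kernel $N(x,y)$; its adjoint is $N^*$, and $|N|$ is the operator with kernel $|N(x,y)|$. For a random element $Z$ of a Hilbert space, $\Var Z=\E\|Z-\E Z\|^2$. Constants $C$ do not depend on $\eps$, $\omega$ or $f$ unless stated otherwise. By Young's inequality,
\begin{equation}\label{e.lin}
\E(\nu^\eps,\phi)^2=\int_{D^2}R\Big(\frac{x-y}\eps\Big)\phi(x)\phi(y)\,dx\,dy\le C\eps^d\|\phi\|_2^2,\qquad\phi\in L^2(D).
\end{equation}

\subsection{The functional space}
We fix $s\ge0$ with $s>\frac d2-2$, and let $\cH=H^{-s}(D)$ be the dual of $H^s_0(D)$, with $H^0=L^2$. In particular we may take $\cH=L^2(D)$ if $d=2,3$, and $\cH=H^{-1}(D)$ if $d=4,5$. The conditions on $s$ allow us to choose $p\in(1,2]$ with $1-\frac2d<\frac1p\le\frac12+\frac sd$. The Sobolev embedding $H^s_0(D)\subset L^{p'}(D)$ and duality then give
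\begin{equation}\label{e.embed}
L^p(D)\hookrightarrow\cH\qquad\text{for some }p\in(1,2]\text{ with }\tfrac1p>1-\tfrac2d.
\end{equation}

\subsection{Main results}
Let $v^\eps$ be the solution of \eqref{e.rpde} with $q$ replaced by $\ol q$. The first theorem gives the size of the error. Items (ii)--(iv) contain \cite[Theorem 2.3]{Jing}.

\begin{theorem}\label{t.size}
Assume {\upshape(A)}, {\upshape(P)} and {\upshape(S)}.
\begin{itemize}
\item[\upshape(i)] $\E\|u^\eps-\E u^\eps\|_\cH^2\le C\eps^d\|f\|_2^2$.
\item[\upshape(ii)] If $d\le7$, then $\Var\,(u^\eps,\varphi)\le C\eps^d\|f\|_2^2\|\varphi\|_2^2$ for all $\varphi\in L^2(D)$.
\item[\upshape(iii)] $\E\|u^\eps-\E u^\eps\|_2^2\le\E\|u^\eps-v^\eps\|_2^2\le C\eps^{\min(d,4)}\|f\|_2^2$, with an extra factor $|\log\eps|$ on the right if $d=4$.
\item[\upshape(iv)] If $\partial D$ is $C^{1,1}$, then $\E\|u^\eps-u\|_2\le C\eps\|f\|_2$.
\end{itemize}
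\end{theorem}

The second theorem is the main result.

\begin{theorem}\label{t.main}
Assume {\upshape(A)}, {\upshape(P)} and {\upshape(S)}. Then, as $\eps\to0$,
\[
X^\eps:=\frac{u^\eps-\E u^\eps}{\eps^{d/2}}\xrightarrow{\ \rm distribution\ }X:=\sigma\int_DG(\cdot,y)u(y)\,dW(y)\qquad\text{in }\cH.
\]
In particular, this holds in $L^2(D)$ for $d=2,3$ and in $H^{-1}(D)$ for $d=4,5$.
\end{theorem}

Lemma \ref{l.green} below, applied to $\ol A$, shows that $y\mapsto G(\cdot,y)u(y)$ belongs to $L^2(D;\cH)$. Hence the Wiener integral $X$ is a Gaussian element of $\cH$. If $\cG$ denotes the solution operator of \eqref{e.hpde}, then
\begin{equation}\label{e.Xlaw}
\langle X,\varphi\rangle\sim\cN\big(0,\ \sigma^2\|u\,\cG^*\varphi\|_2^2\big),\qquad\varphi\in C_c^\infty(D).
\end{equation}

\section{Homogenization and Green's Function Estimates}\label{s.homog}

Everything in this section is classical. For $c\in[0,M]$, let $\cG_{\eps,c}$ be the inverse of $-\nabla\cdot A^\eps\nabla+c$ with Dirichlet boundary condition. Ellipticity and Poincar\'e's inequality give a constant $c_0>0$, independent of $\eps$, with
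\begin{equation}\label{e.L2}
\|\cG_{\eps,c}\|_{L^2\to L^2}\le(c+c_0)^{-1}.
\end{equation}

\begin{lemma}\label{l.green}
The operator $\cG_{\eps,c}$ has a kernel $G_{\eps,c}(x,y)\ge0$. For $1\le r<\frac d{d-1}$,
\begin{equation}\label{e.W1r}
\sup_y\|G_{\eps,c}(\cdot,y)\|_{W^{1,r}_0(D)}\le C_r,
\end{equation}
and the same bound holds for the kernel of the adjoint. Consequently:
\begin{itemize}
\item[\upshape(a)] $\cG_{\eps,c}$ and $\cG_{\eps,c}^*$ are bounded on $L^1(D)$ and on $L^\infty(D)$, uniformly in $\eps$;
\item[\upshape(b)] all the functions $G_{\eps,c}(\cdot,y)$ lie in one compact subset of $\cH$, independent of $\eps$ and $y$.
\end{itemize}
\end{lemma}

\begin{proof}
We recall the duality argument of \cite{Stam}. We may assume $r>1$; the conjugate exponent $r'$ exceeds $d$. For $\bb\in L^{r'}(D;\R^d)$, let $w\in H^1_0(D)$ solve $-\nabla\cdot((A^\eps)^T\nabla w)+cw=-\nabla\cdot\bb$. Stampacchia's estimate \cite[Theorem 8.16]{GT} states that $\|w\|_\infty\le C\|\bb\|_{r'}$, where $C$ depends only on $d,r,\lambda,\Lambda,M$ and $D$. So for $\phi\in L^2(D)$,
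\[
\int_D\bb\cdot\nabla\cG_{\eps,c}\phi=\int_Dw\,\phi\le C\|\bb\|_{r'}\|\phi\|_1 .
\]
Thus $\cG_{\eps,c}$ is bounded from $L^1$ to $W^{1,r}_0$. Every bounded operator from $L^1$ to a separable reflexive space is given by integration against a bounded measurable function with values in that space (Dunford--Pettis; see \cite[Chapter III]{DU}). This gives the kernel and \eqref{e.W1r}. The kernel is nonnegative by the weak maximum principle, and the adjoint is treated by transposing $A$.

Item (a) follows from \eqref{e.W1r} with $r=1$. For (b), take $p$ as in \eqref{e.embed} and $r<\frac d{d-1}$ with $\frac1r-\frac1d<\frac1p$. Then $W^{1,r}_0(D)$ embeds compactly in $L^p(D)$, and hence in $\cH$.
\end{proof}

Write $\cG_\eps=\cG_{\eps,\ol q}$ and $G_\eps=G_{\eps,\ol q}$, so that $v^\eps=\cG_\eps f$. Subtracting the equations for $u^\eps$ and $v^\eps$, we get
\begin{equation}\label{e.diff}
u^\eps-v^\eps=-\cG_\eps(\nu^\eps u^\eps)=-\int_DG_\eps(\cdot,x)\,\nu^\eps(x)u^\eps(x)\,dx.
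\end{equation}
The basic theorem of periodic homogenization \cite[Chapter 1]{JKO} states that
\begin{equation}\label{e.per}
\cG_\eps\phi\to\cG\phi\quad\text{in }L^2(D),\qquad\text{for every }\phi\in L^2(D).
\end{equation}

\begin{lemma}\label{l.homog}
Assume {\upshape(A)} and {\upshape(P)}. Then $\cG_\eps^*\varphi\to\cG^*\varphi$ in $L^2(D)$ for every $\varphi\in L^2(D)$, and $\E\|u^\eps-u\|_2^2\to0$.
\end{lemma}

\begin{proof}
By \eqref{e.per}, $\cG_\eps^*\varphi\to\cG^*\varphi$ weakly in $L^2$. This family is bounded in $H^1_0$, so the convergence is strong. Next, by the ergodic theorem \cite[Theorem 7.2]{JKO}, almost surely $\nu^\eps\to0$ weakly-$*$ in $L^\infty(D)$. Since $v^\eps\to u$ in $L^2$, the product $\nu^\eps v^\eps$ tends to zero weakly in $L^2$, and so strongly in $H^{-1}$. The energy estimate for
\begin{equation}\label{e.diff2}
(-\nabla\cdot A^\eps\nabla+q^\eps)(u^\eps-v^\eps)=-\nu^\eps v^\eps
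\end{equation}
now shows that $u^\eps\to u$ in $L^2$ almost surely. As $\|u^\eps\|_2\le C\|f\|_2$, dominated convergence applies.
\end{proof}

\section{Estimates for the Homogenization Error}\label{s.error}

\subsection{A variance inequality}
Suppressing the dependence on $\eps$, we set
\[
P=M\cG_{\eps,M},\qquad K=\cG_{\eps,0},\qquad\beta=1-q^\eps/M\in[0,1].
\]
The operators $P$ and $K$ are deterministic and have nonnegative kernels. By \eqref{e.L2}, the norm of $P$ on $L^2$ is at most $M/(M+c_0)<1$. The resolvent identity $MK=P(I+MK)$ then gives
\begin{equation}\label{e.S}
S:=\sum_{n\ge0}P^n=I+MK .
\end{equation}
In particular, $S$ is uniformly bounded on $L^2$ and, by Lemma \ref{l.green}(a), $S^*$ is uniformly bounded on $L^\infty$. Adding $(M-q^\eps)u^\eps$ to both sides of \eqref{e.rpde}, we obtain $u^\eps=P(f/M+\beta u^\eps)$. Iteration yields
\begin{equation}\label{e.series}
u^\eps=PF^\eps,\qquad F^\eps:=\frac1M\sum_{n\ge0}(\beta P)^nf,
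\end{equation}
and the series converges in $L^2(D)$ for every $\omega$.

\begin{proposition}\label{p.var}
Let $\cV$ be a separable Hilbert space with norm $|\cdot|$. Let $h\in L^2(D;\cV)$ and the real kernel $N$ be deterministic, and suppose that
\[
n_1=\sup_y\int_D|N(x,y)|\,dx\quad\text{and}\quad n_\infty=\sup_x\int_D|N(x,y)|\,dy
\]
are finite. Then $Z=\int_Dh(x)\,\nu^\eps(x)\,(NF^\eps)(x)\,dx$ satisfies
\begin{equation}\label{e.var}
\Var Z\le C\eps^d\|m\|_2^2,\qquad\text{where}\quad m=|h|\cdot\big(|N|S|f|\big)+\big(S^*|N|^*|h|\big)\cdot\big(PS|f|\big).
\end{equation}
If $h$ is bounded, then
\begin{equation}\label{e.var2}
\Var Z\le C\eps^d\,n_1(n_1+n_\infty)\,\|h\|_\infty^2\|f\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Call $\bx=(x_0,\dots,x_n)\in D^{n+1}$, $n\ge0$, a path, and let $\int d\bx$ stand for $\sum_{n\ge0}\int_{D^{n+1}}dx_0\cdots dx_n$. By \eqref{e.series}, $Z=\int\xi(\bx)w(\bx)\,d\bx$, where
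\begin{align*}
\xi(\bx)&=M^{-1}\nu^\eps(x_0)\,\beta(x_1)\cdots\beta(x_n),\\
w(\bx)&=h(x_0)\,N(x_0,x_1)\,P(x_1,x_2)\cdots P(x_{n-1},x_n)\,(Pf)(x_n).
\end{align*}
For $n=0$, the weight is $w(x_0)=h(x_0)(Nf)(x_0)$. Note that $w$ is deterministic and $|\xi|\le1$.

Fix $n$, and integrate $|w|$ over all variables except $x_i$. As a function of $x_i$, the result is at most
\[
|h|\cdot\big(|N|P^n|f|\big)\quad\text{if }i=0,\qquad\big((P^*)^{i-1}|N|^*|h|\big)\cdot\big(P^{n-i+1}|f|\big)\quad\text{if }1\le i\le n .
\]
The sum of these functions over all $n$ and $i$ is $m$. Hence, for every measurable $\chi\ge0$,
\begin{equation}\label{e.marg}
\int\sum_i\chi(x_i)\,|w(\bx)|\,d\bx\le\int_D\chi(x)\,m(x)\,dx .
\end{equation}
By Schur's test, $|N|$ has norm at most $\sqrt{n_1n_\infty}$ on $L^2$. So $m$ is a sum of two products of $L^2$ functions, and \eqref{e.marg} with $\chi=1$ shows that $w$ is integrable. This justifies the uses of Fubini's theorem in this proof.

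The variable $\xi(\bx)$ is bounded by one and depends only on the values of $q$ at the points $x_i/\eps$. Thus, for any two paths $\bx$ and $\by$, \eqref{e.rho} gives
\begin{equation}\label{e.cov}
|\Cov(\xi(\bx),\xi(\by))|\le\varrho\Big(\min_{i,j}\frac{|x_i-y_j|}\eps\Big)\le\sum_{i,j}\varrho\Big(\frac{|x_i-y_j|}\eps\Big).
\end{equation}
Using \eqref{e.cov}, then \eqref{e.marg} in $\bx$ and in $\by$, and finally Young's inequality with (S), we find
\begin{align*}
\Var Z&=\iint\Cov(\xi(\bx),\xi(\by))\,\big(w(\bx),w(\by)\big)_\cV\,d\bx\,d\by\\
&\le\int_{D^2}\varrho\Big(\frac{|x-y|}\eps\Big)m(x)m(y)\,dx\,dy\le C\eps^d\|m\|_2^2 .
\end{align*}
This is \eqref{e.var}. If $h$ is bounded, the first term of $m$ has $L^2$ norm at most $C\sqrt{n_1n_\infty}\|h\|_\infty\|f\|_2$. In the second term, $\|S^*|N|^*|h|\|_\infty\le Cn_1\|h\|_\infty$ and $\|PS|f|\|_2\le C\|f\|_2$. This proves \eqref{e.var2}.
\end{proof}

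For $N=P$ we have $NF^\eps=u^\eps$, and $n_1,n_\infty\le C$ by Lemma \ref{l.green}. Therefore
\begin{equation}\label{e.var3}
\Var\int_Dh(x)\,\nu^\eps(x)u^\eps(x)\,dx\le C\eps^d\|h\|_\infty^2\|f\|_2^2 .
\end{equation}

\subsection{Scaling of the random fluctuation}
Nothing in this subsection is needed for Theorem \ref{t.main}.

\begin{proof}[Proof of Theorem \ref{t.size}]
(i) By \eqref{e.diff} and Lemma \ref{l.green}(b), this is \eqref{e.var3} with $h(x)=G_\eps(\cdot,x)\in\cH$.

(ii) By \eqref{e.diff}, we may apply \eqref{e.var} with $N=P$ and $h=\cG_\eps^*\varphi$. Since $PS=MK$, we have
\[
m=M\big(|h|+MK^*|h|\big)\cdot K|f| .
\]
For $d\le7$, \eqref{e.W1r} and Sobolev's inequality show that $\cG_{\eps,c}$ and $\cG_{\eps,c}^*$ are uniformly bounded from $L^1$ to $L^{4/3}$. By duality they are bounded from $L^4$ to $L^\infty$, and by interpolation from $L^2$ to $L^4$. H\"older's inequality gives $\|m\|_2\le C\|\varphi\|_2\|f\|_2$.

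(iii) The first inequality holds because $v^\eps$ is deterministic. For the second we repeat the direct computation of \cite[Lemma 4.1]{Jing}. Let $z^\eps=-\cG_\eps(\nu^\eps v^\eps)$. By \eqref{e.diff2},
\[
(-\nabla\cdot A^\eps\nabla+q^\eps)(u^\eps-v^\eps-z^\eps)=-\nu^\eps z^\eps,
\]
so $\|u^\eps-v^\eps\|_2\le C\|z^\eps\|_2$. We have $\int_DG_\eps(x,y)G_\eps(x,y')\,dx\le Ck(y-y')$, where
\[
k(z)=1\quad(d\le3),\qquad k(z)=1+\big|\log|z|\big|\quad(d=4),\qquad k(z)=|z|^{4-d}\quad(d\ge5).
\]
For $d\le3$ this follows from Lemma \ref{l.green}(b) with $\cH=L^2$. For $d\ge4$ it follows from the bound $G_\eps(x,y)\le G_{\eps,0}(x,y)\le C|x-y|^{2-d}$, which holds for all bounded measurable elliptic coefficients \cite[Theorem 1.1]{GW}. Expanding the square and using Young's inequality, we get
\[
\E\|z^\eps\|_2^2\le C\|v^\eps\|_2^2\int_{|z|\le\operatorname{diam}D}|R(z/\eps)|\,k(z)\,dz .
\]
Since $R\in L^1\cap L^\infty$, rescaling bounds the last integral by $C\eps^d$, $C\eps^4|\log\eps|$ and $C\eps^4$ in the three cases.

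(iv) On a $C^{1,1}$ domain, periodic homogenization gives $\|K-\ol K\|_{L^2\to L^2}\le C\eps$, where $\ol K$ is the Dirichlet inverse of $-\nabla\cdot\ol A\nabla$; see \cite{Griso} and \cite[Chapter 3]{Shen}. Since $\cG_\eps-\cG=(I-\ol q\,\cG_\eps)(K-\ol K)(I-\ol q\,\cG)$, it follows that $\|v^\eps-u\|_2\le C\eps\|f\|_2$. Combine this with (iii).
\end{proof}

\section{Limiting Distribution of the Random Fluctuation}\label{s.dist}

\subsection{Tightness}

\begin{lemma}\label{l.tight}
The laws of $X^\eps$, $0<\eps<\frac12$, are tight in $\cH$.
\end{lemma}

\begin{proof}
Fix any orthonormal basis of $\cH$, and let $\pi_k$ be the orthogonal projection onto the span of its first $k$ elements, with $\pi_0=0$. By \eqref{e.diff} and by \eqref{e.var3} with $h(x)=(I-\pi_k)G_\eps(\cdot,x)$,
\[
\sup_\eps\E\|(I-\pi_k)X^\eps\|_\cH^2\le C\|f\|_2^2\,\sup_{\eps,x}\|(I-\pi_k)G_\eps(\cdot,x)\|_\cH^2 .
\]
Since $\pi_k\to I$ uniformly on compact sets, Lemma \ref{l.green}(b) shows that the right side is finite and tends to zero as $k\to\infty$. This implies tightness; see Lemma \ref{l.crit}.
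\end{proof}

\subsection{Identification of the limit}

\begin{lemma}\label{l.linear}
Let $\varphi\in C_c^\infty(D)$ and $\psi=\cG^*\varphi$. Then, as $\eps\to0$,
\[
\E\,\big|(X^\eps,\varphi)+\eps^{-d/2}(\nu^\eps,u\psi)\big|\to0 .
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $f$ and $\varphi$. Put $\psi^\eps=\cG_\eps^*\varphi$. By Lemmas \ref{l.green} and \ref{l.homog}, $\|\psi^\eps\|_\infty\le C$ and $\psi^\eps\to\psi$ in $L^2$; in particular $\|\psi\|_\infty\le C$.

Fix $\delta\in(0,1)$ and tile $\R^d$ by cubes $Q$ of side $\delta$. Extend functions on $D$ by zero, and let $\Pi\phi$ be the function on $D$ that equals $\delta^{-d}\int_Q\phi$ on $Q\cap D$. Poincar\'e's inequality on each cube gives
\begin{equation}\label{e.poin}
\|\phi-\Pi\phi\|_r\le C\delta\|\nabla\phi\|_r,\qquad\phi\in W^{1,r}_0(D),\quad r=1,2.
\end{equation}
By \eqref{e.diff}, $-(u^\eps-v^\eps,\varphi)=(\nu^\eps\psi^\eps,u^\eps)=I_1+I_2+I_3$, where
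\[
I_1=(\nu^\eps\psi^\eps,\Pi u),\qquad I_2=\big(\nu^\eps\psi^\eps,\Pi(u^\eps-u)\big),\qquad I_3=\big(\nu^\eps\psi^\eps,(I-\Pi)u^\eps\big).
\]
Since $v^\eps$ is deterministic and $\E I_1=0$,
\[
-\eps^{d/2}(X^\eps,\varphi)=I_1+(I_2-\E I_2)+(I_3-\E I_3).
\]

\emph{Estimate for $I_1$.} The function $\Pi u$ is bounded, so $\psi^\eps\Pi u\to\psi\Pi u$ in $L^2$. By \eqref{e.lin} and \eqref{e.poin},
\[
\limsup_{\eps\to0}\eps^{-d/2}\,\E|I_1-(\nu^\eps,u\psi)|\le C\|\psi(\Pi u-u)\|_2\le C\delta .
\]

\emph{Estimate for $I_2$.} This term is the finite sum
\[
I_2=\delta^{-d}\sum_Q\Big(\int_Q\nu^\eps\psi^\eps\Big)\Big(\int_Q(u^\eps-u)\Big).
\]
In $L^2(\Omega)$, the first factor of each summand is $O(\eps^{d/2})$ by \eqref{e.lin}, and the second tends to zero by Lemma \ref{l.homog}. By the Cauchy--Schwarz inequality, $\eps^{-d/2}\E|I_2|\to0$ for fixed $\delta$.

\emph{Estimate for $I_3$.} By \eqref{e.series}, $(I-\Pi)u^\eps=NF^\eps$ with $N=(I-\Pi)P$, whose kernel is $N(\cdot,y)=(I-\Pi)P(\cdot,y)$. By \eqref{e.poin} and \eqref{e.W1r} with $r=1$, we have $n_1\le C\delta$. The kernels of $P$ and $\Pi P$ are nonnegative, so $n_\infty\le\|P1\|_\infty+\|\Pi P1\|_\infty\le C$. Hence \eqref{e.var2}, with $h=\psi^\eps$, gives $\Var I_3\le C\delta\eps^d$.

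Altogether, the upper limit of the quantity in the lemma is at most $C\sqrt\delta$, with $C$ independent of $\delta$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\varphi\in C_c^\infty(D)$. By Lemma \ref{l.linear} and the central limit theorem for linear functionals of $\nu$ (Lemma \ref{l.clt}), $(X^\eps,\varphi)$ converges in law to $\cN(0,\sigma^2\|u\,\cG^*\varphi\|_2^2)$. By \eqref{e.Xlaw}, the characteristic functional of any limit point of the laws of $X^\eps$ therefore agrees with that of $X$ on $C_c^\infty(D)$. This space is dense in the dual of $\cH$, so the only possible limit point is the law of $X$. Lemma \ref{l.tight} and Prohorov's theorem complete the proof.
\end{proof}

\section{The Long Range Correlated Setting}\label{s.long}

The same proof gives the long range limit theorem \cite[Theorem 6.2]{Jing}, again in every dimension. We keep (A) and (P), and replace (S) by the following.
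\begin{itemize}
\item[(L)] $\nu=\Phi(g)$, where $g$ is a centered stationary Gaussian field of unit variance. Its covariance satisfies $R_g(x)\sim\kappa_g|x|^{-\alpha}$ as $|x|\to\infty$, with $\kappa_g>0$ and $0<\alpha<d$. The function $\Phi$ is $C^1$ with bounded derivative, $-\ol q\le\Phi\le M-\ol q$, and $\E\Phi(g(0))=0$.
\end{itemize}
The condition $\int|\hat\Phi(t)|(1+|t|^3)\,dt<\infty$ assumed in \cite{Jing} implies this regularity of $\Phi$. Set $V_1=\E[g(0)\Phi(g(0))]$ and $\kappa=V_1^2\kappa_g$, and let $W^\alpha(dy)$ be the centered Gaussian noise with covariance $|y-z|^{-\alpha}$.

\begin{theorem}\label{t.long}
Assume {\upshape(A)}, {\upshape(P)} and {\upshape(L)}. Then, as $\eps\to0$,
\[
\frac{u^\eps-\E u^\eps}{\eps^{\alpha/2}}\xrightarrow{\ \rm distribution\ }\sqrt\kappa\int_DG(\cdot,y)u(y)\,W^\alpha(dy)\qquad\text{in }\cH.
\]
\end{theorem}

\begin{proof}
Condition (S) entered the proof of Theorem \ref{t.main} only through \eqref{e.lin}, the use of \eqref{e.cov} in Proposition \ref{p.var}, and Lemma \ref{l.clt}. We supply substitutes for these.

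Let $(U,U')$ be a Gaussian vector, and let $H,H'$ be $C^1$ functions whose partial derivatives are bounded by $L$. Then
\[
|\Cov(H(U),H'(U'))|\le L^2\sum_{i,j}|\Cov(U_i,U'_j)| ;
\]
this is the quasi-association of Gaussian vectors \cite{Sha}. Each factor of $\xi(\bx)$ is a function of one variable $g(x_i/\eps)$, is bounded by one, and has derivative at most $\|\Phi'\|_\infty/M$ in absolute value. Since $|R_g(x)|\le C|x|^{-\alpha}$, we may replace \eqref{e.cov} by
\[
|\Cov(\xi(\bx),\xi(\by))|\le C\eps^\alpha\sum_{i,j}|x_i-y_j|^{-\alpha}.
\]
The function $|x|^{-\alpha}$ is locally integrable. So Proposition \ref{p.var} holds with $\eps^\alpha$ in place of $\eps^d$, and so does \eqref{e.lin}, which concerns paths with a single point. Lemmas \ref{l.tight} and \ref{l.linear} follow as before, with the normalization $\eps^{\alpha/2}$.

For linear functionals we use Taqqu's reduction \cite{Taqqu}. Write $\Phi(t)=V_1t+\Phi_2(t)$. The Hermite expansion of $\Phi_2$ starts at order two, so $|\E\,\Phi_2(g(x))\Phi_2(g(0))|\le CR_g(x)^2$. For $z\ne0$,
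\[
\eps^{-\alpha}R_g(z/\eps)\to\kappa_g|z|^{-\alpha}\qquad\text{and}\qquad\eps^{-\alpha}R_g(z/\eps)^2\to0,
\]
and both expressions are dominated by $C|z|^{-\alpha}$. Hence, for $\phi\in L^2(D)$, the contribution of $\Phi_2$ to $\eps^{-\alpha/2}(\nu^\eps,\phi)$ tends to zero in $L^2(\Omega)$. The contribution of $V_1g$ is centered Gaussian, and its variance tends to $\kappa\int_{D^2}\phi(y)\phi(z)|y-z|^{-\alpha}dy\,dz$. Taking $\phi=u\,\cG^*\varphi$, we conclude as in the proof of Theorem \ref{t.main}.
\end{proof}

\section{Further Discussions}\label{s.disc}

\noindent{\bf The role of periodicity and of the dimension.} The proofs of Theorems \ref{t.main} and \ref{t.long} use periodicity only through \eqref{e.per}. They therefore apply to any deterministic, uniformly bounded and elliptic family $A^\eps$ that $H$-converges, with $G$ the Green's function of the limiting operator. The dimension matters only for the choice of $\cH$. For $d\ge4$, the condition $s>\frac d2-2$ is the one under which the singularity $|x|^{2-d}$ belongs locally to $H^{-s}$.

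\medskip
\noindent{\bf Limitations.} The summation in Proposition \ref{p.var} depends on the boundedness of $q$ and on the positivity of the Green's function. The method as presented does not cover unbounded potentials or elliptic systems.

\appendix

\section{Two standard lemmas}

The first lemma is the usual tightness criterion in a separable Hilbert space. The projections $\pi_k$ are those of Lemma \ref{l.tight}.

\begin{lemma}\label{l.crit}
If $\sup_\eps\E\|X^\eps\|_\cH^2<\infty$ and $\sup_\eps\E\|(I-\pi_k)X^\eps\|_\cH^2\to0$ as $k\to\infty$, then the laws of $X^\eps$ are tight in $\cH$.
\end{lemma}

\begin{proof}
Choose $k_j$ with $\sup_\eps\E\|(I-\pi_{k_j})X^\eps\|_\cH^2\le4^{-j}$. The function $\Theta(x)=\|x\|_\cH^2+\sum_{j\ge1}2^j\|(I-\pi_{k_j})x\|_\cH^2$ has compact sublevel sets, and $\sup_\eps\E\,\Theta(X^\eps)<\infty$. Apply Markov's inequality.
\end{proof}

The second is the central limit theorem for a mixing field; compare \cite{Bolt,Bal}. We include a proof, by Bernstein's method of blocks, to show that (S) suffices.

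\begin{lemma}\label{l.clt}
Assume {\upshape(P)} and {\upshape(S)}. For $\phi\in L^2(D)$, the variable $\Xi_\eps(\phi)=\eps^{-d/2}(\nu^\eps,\phi)$ converges in law to $\cN(0,\sigma^2\|\phi\|_2^2)$.
\end{lemma}

\begin{proof}
By \eqref{e.lin} and density, we may assume that $\phi$ is bounded. Extend it by zero. Dominated convergence gives
\[
\E\,\Xi_\eps(\phi)^2=\int_{\R^d}R(z)\int_{\R^d}\phi(x)\phi(x-\eps z)\,dx\,dz\to\sigma^2\|\phi\|_2^2 .
\]
Consider a periodic array of closed cubes of side $\eps^{3/5}$, separated by corridors of width $\eps^{2/3}$. Let $Q_1,\dots,Q_n$ be the cubes that meet $D$, so that $n\le C\eps^{-3d/5}$, and put $Y_j=\Xi_\eps(\phi\mathbf 1_{Q_j})$. The corridors cover a part of $D$ of measure $O(\eps^{1/15})$. By \eqref{e.lin}, $\Xi_\eps(\phi)-\sum_jY_j\to0$ in $L^2(\Omega)$. Moreover,
\[
|Y_j|\le C\eps^{d/10},\qquad\E Y_j^2\le C\eps^{3d/5},\qquad\sum_{j\ne k}|\E Y_jY_k|\le C\int_{|z|\ge\eps^{-1/3}}|R(z)|\,dz\to0 .
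\]
Thus $\sum_j\E Y_j^2\to\sigma^2\|\phi\|_2^2$. Lindeberg's theorem, applied to independent copies of the $Y_j$, gives $\prod_j\E e^{itY_j}\to\exp(-\frac12t^2\sigma^2\|\phi\|_2^2)$ for every $t\in\R$.

It remains to compare this product with $\E e^{it\sum_jY_j}$. We have $Y_j\in L^2(\cF_{Q_j/\eps})$, because by Fubini's theorem $Y_j$ is orthogonal to the orthogonal complement of that space. The sets $Q_j/\eps$ are at mutual distance at least $\eps^{-1/3}$, and $\varrho(r)\le Cr^{-d}$ by (S) and monotonicity. Split off one factor at a time, apply \eqref{e.rho} to real and imaginary parts, and use $|e^{itY_j}-1|\le|tY_j|$. We obtain
\[
\Big|\E e^{it\sum_jY_j}-\prod_j\E e^{itY_j}\Big|\le4\varrho(\eps^{-1/3})\sum_j|t|\,(\E Y_j^2)^{1/2}\le C|t|\,\eps^{\frac d3-\frac{3d}5+\frac{3d}{10}}=C|t|\,\eps^{d/30},
\]
which tends to zero.
\end{proof}

\end{document}
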